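\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatstyle{boxed}\newfloat{Algorithm}{ht}{alg}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ins}{instability}
\DeclareMathOperator{\sr}{slice\text{-}rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
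\newcommand{\cX}{\mathcal X}\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}\newcommand{\ot}{\otimes}

\begin{document}
\title{Scaling without marginals: the null cone and moment polytopes\\ of circuits and black-box tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scaling algorithms approximate the null cone and the moment polytope of a tensor by repeatedly computing its quantum marginals. Geometric complexity theory, however, is concerned with polynomials and varieties given by arithmetic circuits. These live in representations of exponential dimension, where estimating the marginals and finding a scaling are both NP-hard.

We show that neither is necessary. Our main result is a randomized algorithm that minimizes a Lipschitz convex function over the moment polytope of a polynomial, or of an explicit variety, to accuracy $\eps$. It only evaluates its input, and it runs in time polynomial in the number of variables, the degree, the bit size and $1/\eps$. For tensors of order $d$ and side length $n$, the dependence on the format drops from $\poly(n^d)$ to $\poly(n,d)$. The algorithm replaces the norm by the Mahler measure, whose gradient can be sampled and ranges over the same polytope.

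Two unconditional lower bounds complete the picture for black-box inputs. Time $\Omega(1/\eps)$ is necessary, so the exact null-cone problem takes exponential time. Over any finite field, and for any purely algebraic algorithm over $\C$, even telling slice rank at most $n/2$ from semistability takes $\Omega((n/4d)^d)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Let a group of invertible matrices act on a vector space $V$, and let $v\in V$. Noncommutative optimization starts from the problem
\begin{equation}\label{eq:cap}
\inf_{g}\ \|g\cdot v\|^2 .
\end{equation}
The vectors for which the infimum is zero form the \emph{null cone}, and the others are called \emph{semistable}. A finer invariant of $v$, its \emph{moment polytope}, records the gradients that $\log\|g\cdot v\|$ can have.

B\"urgisser, Garg, Oliveira, Walter and Wigderson~\cite{BGOWW} studied \eqref{eq:cap} for tensors under a product of special linear groups. They proved that alternating minimization solves an approximate null-cone problem in time polynomial in the number of entries and in $1/\eps$. They asked for three extensions: to running time polynomial in $\log(1/\eps)$, to general group actions, and to general points of the moment polytope. Algorithms polynomial in $1/\eps$ have since been found for general points~\cite{BFG18}, for general reductive actions~\cite{BFG19}, and recently for convex optimization over moment polytopes~\cite{DSW26}.

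All of these algorithms move along the gradient of the norm. For a tensor, this gradient is the tuple of its quantum marginals. So they need $V$ to have polynomial dimension, or the input to have a special form whose marginals can be computed, such as a matrix product state~\cite{BFG18}. Many vectors of interest are not like this.
\begin{itemize}
\item \textbf{Geometric complexity theory.} Its objects are forms of degree $m$ in $n$ variables, given by circuits, and \emph{explicit varieties}~\cite{Mul17}, given by circuits with parameters. The ambient space has dimension $\binom{n+m-1}{m}$.
\item \textbf{Tensors of high order.} Consider the determinant of a $d\times d$ matrix whose $i$th row depends linearly on $z_i\in\C^n$. This multilinear form is easy to evaluate, but as a tensor it has $n^d$ entries.
\item \textbf{Large representations.} An irreducible representation of $\GL(n)$ with a highest weight of polynomial size typically has exponential dimension. Its vectors can be presented as polynomial functions of a matrix.
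\end{itemize}
In each case we can evaluate the input but cannot compute its norm. This paper shows that evaluation is enough.

We fix one setting that covers all three examples. The variables are $z=(z_0,Z_1,\dots,Z_d)$, where $z_0$ is a vector of $n_0\ge0$ variables and $Z_i$ is an $n_i\times k_i$ matrix of variables. Let $V$ be the space of polynomials that are homogeneous of degree $m_0\ge0$ in $z_0$ and of degree $m_i\ge1$ in $Z_i$ for each $i\in[d]$. We write $N$ for the number of variables and $m=m_0+\dots+m_d$ for the degree. The group $G=\GL(n_1)\times\dots\times\GL(n_d)$ acts by
\[
(g\cdot f)(z)=f(z_0,\,g_1^TZ_1,\dots,g_d^TZ_d).
\]
The null cone always refers to the subgroup $\SL(n_1)\times\dots\times\SL(n_d)$. Tensors are the case $k_i=m_i=1$, and forms are the case $d=k_1=1$. With $k_i=n_i$, and with $z_0$ indexing the irreducible summands, one obtains every polynomial representation of $G$ of multidegree $(m_1,\dots,m_d)$ as a subrepresentation.

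\subsection{Invariant theory}

The null cone and the moment polytope are algebraic objects. They are determined by which invariants and highest weight vectors vanish on $f$, and the norm is only a tool for finding this out. We are free to use a different tool, and we use the (Gaussian, logarithmic) \emph{Mahler measure}
\[
M(f)=\E\log|f(z)|,\qquad z\text{ a standard complex Gaussian vector.}
\]
The squared norm is $\E|f(z)|^2$. This average can be dominated by exponentially rare points, so sampling does not estimate it. In contrast, $\log|f(z)|$ has polynomially bounded variance for \emph{every} $f\neq0$.

The Mahler measure is well known in invariant theory. Up to normalization it is the Chow norm of the hypersurface $f=0$. Its convexity along one-parameter subgroups and its relation to stability go back to Tian~\cite{Tia94} and Zhang~\cite{Zha96}; see also~\cite{PS03}. Its comparison with other norms is standard in the theory of heights~\cite{BGS94}. For a torus, its analog is the Ronkin function, whose gradients fill out the Newton polytope~\cite{PR04}. To our knowledge it has not been used as the potential of a scaling algorithm.

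We also use three algorithmic ideas from earlier work. Triangular updates from a random starting point, analyzed by highest weight vectors, come from~\cite{Fra18,BFG18}. Moving along a subgradient of the objective while tracking a shifted potential is the principle of~\cite{DSW26}. Differentiating a Gaussian average through its density is standard in derivative-free optimization~\cite{NS17}.

\subsection{Our results}

\paragraph{Technical results.}
Our input may be a single polynomial or a parametrized variety.

\begin{definition}[Family]
A \emph{family} is a nonzero polynomial $F(\theta;z)$ with integer coefficients such that $F(\theta;\cdot)\in V$ for all values of the parameters $\theta$. It has \emph{size} at most $L$ if the number of variables and parameters, the total degree, and the bit size of each coefficient are at most $L$. We write $\cX_F$ for the closure of $\{g\cdot F(\theta;\cdot)\}$ over all $g\in G$ and all $\theta$. A \emph{black box} for $F$ returns its exact value at any point with coordinates in $\Q(\mathrm i)$.
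\end{definition}

Without parameters, $\cX_F$ is an orbit closure. A formula, a determinant, or a circuit of polynomial formal degree (counting constants as inputs) defines a family of polynomial size and implements its black box in polynomial time.

The moment polytope $\Delta(\cX_F)$, recalled in Section~\ref{sec:succinct}, consists of $d$-tuples of probability vectors. We call a convex $1$-Lipschitz function $\varphi$ on $\R^{n_1+\dots+n_d}$ \emph{admissible} if it has approximate values and subgradients in the following sense. Given rational $x$ and $\delta>0$, one can compute in time polynomial in $1/\delta$ and the input length a rational number $v$ and a rational vector $s$ with
\begin{equation}\label{eq:admissible}
|v-\varphi(x)|\le\delta,\qquad \|s\|\le1,\qquad \varphi(y)\ge\varphi(x)+\langle s,y-x\rangle-\delta
\end{equation}
for all tuples $y$ of probability vectors. The distance to a given point is an example.

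\begin{theorem}[Main theorem]\label{thm:main}
There is a randomized $\poly(L,1/\eps)$ time algorithm (Algorithm~\ref{alg}) with the following guarantee. Given $L$, a black box for a family $F$ of size at most $L$, an admissible function $\varphi$ and $\eps\in(0,1)$, it outputs with probability at least $9/10$ a point $x$ such that
\[
\dist\bigl(x,\Delta(\cX_F)\bigr)\le\eps\qquad\text{and}\qquad \varphi(x)\le\min_{p\in\Delta(\cX_F)}\varphi(p)+\eps .
\]
\end{theorem}

In particular, approximate membership in the moment polytope of any explicit variety can be decided in randomized polynomial time. For a black-box tensor of order $d$ and side length $n$ with $b$-bit entries, time $\poly(n,d,b,1/\eps)$ suffices to solve the $\eps$-instability problem of~\cite{BGOWW} and to approximate the asymptotic slice rank (Corollaries~\ref{cor:ins} and~\ref{cor:slice}). The algorithm does not output a scaling with prescribed marginals. For circuits, finding one is NP-hard (Proposition~\ref{prp:hard}).

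Next we show that the polynomial dependence on $1/\eps$ cannot be avoided. The instability of a tensor, recalled in Section~\ref{sec:ins}, is positive exactly on the null cone.

\begin{theorem}[Precision]\label{thm:precision}
Let $k\ge1$ and $\eps=2^{-k}$. Consider nonzero tensors $X\in(\Z^2)^{\ot 2k}$ with entries of $O(k)$ bits, given by a black box. A randomized algorithm that distinguishes semistable tensors from tensors with $\ins(X)\ge\eps$, with success probability $2/3$, needs queries of total length at least $1/(40\eps)$ bits.
\end{theorem}

Finally, Theorem~\ref{thm:main} has no analog in positive characteristic, and no algebraic proof.

\begin{theorem}[Characteristic]\label{thm:char}
Let $\F$ be a finite field, $d\ge4$ and $n\ge8d$. Consider tensors $X\in(\F^n)^{\ot d}$. A randomized algorithm that distinguishes semistable tensors from tensors with $\sr(X)\le n/2$, with success probability $2/3$, needs at least $\frac14(n/4d)^d$ queries. This holds even if it may query arbitrary linear functions of $X$.

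The same bound holds over $\C$ for algorithms that are correct on all complex inputs and use a bounded number of field operations, equality tests and coin flips.
\end{theorem}

\paragraph{Conceptual contributions.}
Previous algorithms locate the moment polytope by scaling the input. For succinct inputs the two tasks come apart: the first is easy and the second is NP-hard. The dimension of the representation, which governed earlier running times, turns out not to be an obstacle.

The lower bounds identify two real obstacles. In the black-box model, Theorem~\ref{thm:precision} gives a negative answer to the $\poly(\log(1/\eps))$ question of~\cite{BGOWW}. Earlier barriers~\cite{FR21} concern the gap and diameter parameters of geodesic methods, whereas this one applies to every algorithm in the model. Theorem~\ref{thm:char} shows that analytic methods are exponentially stronger than algebraic ones for a purely algebraic problem. This differs sharply from $d=2$, where there is also an algebraic polynomial time algorithm over every field~\cite{IQS18}.

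We do not settle the exact null-cone problem for tensors given by a full list of entries. Our lower bounds say nothing about that input model, nor about algorithms that inspect a circuit.

\subsection{Plan of the paper}

Section~\ref{sec:succinct} recalls moment polytopes and shows that scaling a circuit is NP-hard. Section~\ref{sec:algo} develops a duality theory for the Mahler measure and proves Theorem~\ref{thm:main}. Section~\ref{sec:ins} treats instability and proves Theorem~\ref{thm:precision}. Section~\ref{sec:slice} treats slice rank and proves Theorem~\ref{thm:char}. Section~\ref{sec:open} lists open problems. Appendix~\ref{app} contains elementary estimates for polynomials in Gaussian variables.

\section{The null-cone problem for succinct inputs}\label{sec:succinct}

A standard Gaussian vector in $\C^N$ has density $\pi^{-N}e^{-\|z\|^2}$. Tuples of matrices carry the Frobenius norm and inner product. We identify a tuple of real vectors with the corresponding tuple of diagonal matrices, and $\spec$ lists eigenvalues in nonincreasing order.

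For $f=\sum_\alpha f_\alpha z^\alpha$ in $V$ we put
\[
\|f\|^2=\E|f(z)|^2=\sum_\alpha\alpha!\,|f_\alpha|^2 .
\]
For tensors this is the usual Euclidean norm. The partial derivatives of $f$ of order $m$ form a tensor
\[
\hat f\in(\C^{n_0})^{\ot m_0}\ot\bigotimes_{i=1}^d(\C^{n_i}\ot\C^{k_i})^{\ot m_i}.
\]
The map $f\mapsto\hat f$ is $G$-equivariant and has integer coefficients, and $\|\hat f\|^2=m_0!\cdots m_d!\,\|f\|^2$.

For $f\ne0$, the \emph{marginal} $\rho_i(f)$ is the reduced density matrix of $\hat f/\|\hat f\|$ on any one copy of $\C^{n_i}$. Equivalently, for every tuple $A=(A_1,\dots,A_d)$ of complex matrices,
\begin{equation}\label{eq:rho}
\frac{d}{dt}\Big|_{t=0}\log\|e^{tA}\cdot f\|=\sum_{i=1}^d m_i\re\tr\bigl(A_i\,\rho_i(f)\bigr).
\end{equation}
For a nonzero, irreducible, $G$-stable closed subvariety $\cX\subseteq V$, the \emph{moment polytope} is
\[
\Delta(\cX)=\{(\spec\rho_1(f),\dots,\spec\rho_d(f)) : 0\neq f\in\cX\}.
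\]
We write $\Delta(f)$ when $\cX$ is the closure of $G\cdot f$. Let $u$ be the tuple of uniform distributions.

\begin{theorem}[\cite{KN79,NM84,Kir84,Bri87}]\label{thm:git}
\begin{enumerate}
\item $\Delta(\cX)$ is a convex polytope with rational vertices.
\item For every rational $p\in\Delta(\cX)$ there are an integer $\ell\ge1$ and $f\in\cX$ such that each $\lambda_i=\ell m_ip_i$ is a partition, and $\hat f^{\ot\ell}$ has a nonzero component in the isotypic subspace of highest weight $(\lambda_1,\dots,\lambda_d)$.
\item A nonzero $f$ is semistable if and only if $u\in\Delta(f)$.
\end{enumerate}
\end{theorem}

We will use the following estimates throughout. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
Let $h\ne0$ be homogeneous of degree $m\ge1$ in $N$ variables, and let $S(h)$ be the maximum of $|h|$ on the unit sphere. For standard Gaussian $z$:
\begin{enumerate}
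\item $m!\,S(h)^2\le\|h\|^2\le m!\binom{N+m-1}{m}S(h)^2$.
\item $\log\|h\|-\frac m2\bigl(1+\log(N+m)\bigr)\le M(h)\le\log\|h\|$.
\item $\E\bigl(\log|h(z)|-\log S(h)\bigr)^4\le(4m\sqrt N)^4$.
\item $\Pr\bigl[\,|h(z)|<t^mS(h)\,\bigr]\le mt^2$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:integer}
Let $P\ne0$ be a polynomial with integer coefficients and degree at most $D$, and let $\omega$ be standard Gaussian. Then $\E\log|P(\omega)|\ge-D/2$, and $\Pr[\,|P(\omega)|<t^D\,]\le Dt^2$ for $0<t\le1$.
\end{lemma}

The next proposition explains why existing algorithms cannot be run on circuits. Its use of cliques is familiar from the hardness of tensor norms~\cite{HL13}.

\begin{proposition}\label{prp:hard}
Given a formula for a semistable $f\in V$, it is NP-hard to find $g\in G$ with $\|\rho(g\cdot f)-u\|\le1/10$. It is also NP-hard to estimate $\rho(f)$ within $1/100$. Both statements hold for $G=\GL(2)$.
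\end{proposition}

\begin{proof}
Take a graph with $\nu$ vertices, edge set $E\ne\emptyset$ and clique number $\kappa$. Let $h=\sum_{ij\in E}y_{ij}x_ix_j$, a form in $N'=\nu+|E|$ variables. The Motzkin--Straus theorem~\cite{MS65} says that the maximum of $\sum_{ij\in E}p_ip_j$ over probability vectors is $\frac12(1-1/\kappa)$. Optimizing first over $y$ gives $S(h)^2=\frac2{27}(1-1/\kappa)$. By Lemma~\ref{lem:gauss}(1), the number $\alpha=\|h^k\|^2/(3k)!$ satisfies
\[
S(h)^{2k}\le\alpha\le(3k+1)^{N'}S(h)^{2k}.
\]
Different clique numbers give values of $S(h)^2$ that differ by a factor of at least $1+\nu^{-2}$. So for a suitable $k=\poly(\nu)$, knowing $\alpha$ within a factor $3/2$ determines $\kappa$.

Let $f=t_1h^k+t_2w^{3k}$, where $z_0=(x,y,w)$ and $\GL(2)$ acts on $(t_1,t_2)$. Then $\rho(g\cdot f)$ is proportional to $g\diag(\alpha,1)g^\dagger$, so $f$ is semistable. If $\|\rho(g\cdot f)-u\|\le1/10$, the two eigenvalues are within a factor $3/2$ of each other. Hence $\alpha\|ge_1\|^2/\|ge_2\|^2\in[2/3,3/2]$, which determines $\kappa$. Finally, estimates of the marginals would let us find such a $g$ among the matrices $\diag(1,1.01^j)$ with $|j|\le\poly(\nu)$.
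\end{proof}

\section{Noncommutative duality and the Mahler scaling algorithm}\label{sec:algo}

Our substitute for the marginals is the following.

\begin{definition}[Mahler marginals]
For $0\ne f\in V$ and $i\in[d]$, the $i$th \emph{Mahler marginal} is the Hermitian matrix
\[
\sigma_i(f)=\frac2{m_i}\,\E\Bigl[\log|f(z)|\;\bigl(\overline{Z_i}Z_i^T-k_iI\bigr)\Bigr].
\]
\end{definition}

The tuple $\sigma(f)$ need not be close to $\rho(f)$. Nevertheless it obeys the same constraints.

\begin{theorem}[Duality]\label{thm:duality}
Let $\cX\subseteq V$ be an irreducible $G$-stable closed subvariety. Then $\spec\sigma(f)\in\Delta(\cX)$ for every nonzero $f\in\cX$.
\end{theorem}

In particular, each $\sigma_i(f)$ is a density matrix and $\|\sigma(f)\|\le\sqrt d$.

Mahler marginals can be sampled. Let $z,z'$ be independent standard Gaussians. Since $\overline{Z_i}Z_i^T-k_iI$ has mean zero,
\begin{equation}\label{eq:estimator}
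\Bigl(\frac2{m_i}\bigl(\log|f(z)|-\log|f(z')|\bigr)\bigl(\overline{Z_i}Z_i^T-k_iI\bigr)\Bigr)_{i\in[d]}
\end{equation}
is an unbiased estimator of $\sigma(f)$. The tuple $(\overline{Z_i}Z_i^T-k_iI)_i$ has norm at most $\|z\|^2+N$. By Lemma~\ref{lem:gauss}(3) and the Cauchy--Schwarz inequality, the estimator has mean squared norm $O(m^2N^3)$, uniformly in $f$.

\subsection{The Mahler scaling algorithm}

Fix a family $F$ of size at most $L$ and write $\cX=\cX_F$. For $\omega=(\theta,g)$, where $g$ is now an arbitrary tuple of matrices, put
\[
f_\omega(z)=F(\theta;\,z_0,\,g_1^TZ_1,\dots,g_d^TZ_d).
\]
The polynomials $f_\omega$ form a dense subset of $\cX$. Their coefficients are integer polynomials in $\omega$, of degree at most $L$ and with coefficients of $\poly(L)$ bits.

Let $B\subseteq G$ be the group of tuples of lower triangular matrices with positive diagonal. Let $\cC$ be the convex cone of tuples of real diagonal matrices with nonincreasing diagonal. The integers $\Gamma,\Lambda=\poly(L)$ used in Algorithm~\ref{alg} come from Proposition~\ref{prp:capacity} and Lemma~\ref{lem:step} below.

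\begin{Algorithm}
\textbf{Input:} A black box for $F$, its size bound $L$, an admissible $\varphi$, and $\eps\in(0,1)$.

\textbf{Parameters:} $\delta=\eps^2/(64d)$, \ $\eta=\delta/(2\Lambda)$, \ $T=\lfloor4\Lambda\Gamma/\delta^2\rfloor+1$.

\textbf{Algorithm:}
\begin{enumerate}
\item Draw a standard Gaussian $\omega$ and set $b=I$.
\item Repeat $T$ times:
\begin{enumerate}
\item Average $K=\poly(L,1/\eps)$ fresh samples of \eqref{eq:estimator} for $b\cdot f_\omega$. Call the result $\tilde\sigma$.
\item Let $x$ be the point of $\cC$ nearest to $\tilde\sigma$, and let $R=\tilde\sigma-x$.
\item If $\|R\|>\eps/4$, set $Y=R/(2d)$. Otherwise compute $v,s$ as in \eqref{eq:admissible}, record the pair $(x,v)$, and set $Y=s$.
\item Let $U_i$ be the lower triangular matrix with real diagonal and $(U_i+U_i^\dagger)/2=Y_i/m_i$. Set $b\leftarrow(I-\eta U)\,b$.
\end{enumerate}
\item Output a recorded $x$ whose $v$ is smallest.
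\end{enumerate}
\caption{Mahler scaling}\label{alg}
\end{Algorithm}

\subsection{Analysis sketch}

For a tuple $p$ of real vectors, define a character of $B$ by
\[
\chi_p(b)=\prod_{i=1}^d\prod_{j=1}^{n_i}\bigl((b_i)_{jj}\bigr)^{m_ip_{i,j}} .
\]
We fix a nearly optimal rational $p\in\Delta(\cX)$, which the algorithm does not know, and use the potential
\[
\Phi(b)=M(b\cdot f_\omega)-\log\chi_p(b).
\]
The analysis has three parts.
\begin{enumerate}
\item Every recorded point is close to $\Delta(\cX)$. This follows from Theorem~\ref{thm:duality}.
\item Until a nearly optimal point is recorded, each iteration lowers $\Phi$ by $\delta^2/(4\Lambda)$. This uses that $M$ is smooth along the group action, uniformly in $f$.
\item With high probability, $\Phi$ can drop by at most $\Gamma$ in total. This uses a highest weight vector with integer coefficients.
\end{enumerate}
No degree bound on highest weight vectors is needed, and the dimension of $V$ enters only through its logarithm.

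\subsection{Smoothness, convexity and duality}

\begin{lemma}[Smoothness]\label{lem:smooth}
For $0\neq f\in V$ and every tuple $A$ of complex matrices, $t\mapsto M(e^{tA}\cdot f)$ is smooth, and
\[
\Bigl|M(e^A\cdot f)-M(f)-\sum_im_i\re\tr\bigl(A_i\sigma_i(f)\bigr)\Bigr|=O(mN^3)\,\|A\|^2
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\mathsf A$ be the linear map $z\mapsto(0,A_1^TZ_1,\dots,A_d^TZ_d)$ on $\C^N$. Its operator norm is at most $\|A\|$. A change of variables gives
\[
M(e^{tA}\cdot f)=\int\log|f(z)|\,\gamma_t(z)\,dz,\qquad
\gamma_t(z)=\pi^{-N}\exp\bigl(-\|e^{-t\mathsf A}z\|^2-2t\re\tr\mathsf A\bigr).
\]
By Lemma~\ref{lem:gauss}(3), $\log|f|$ has a fourth moment under every nondegenerate centered complex Gaussian. So we may differentiate under the integral. At $t=0$,
\[
\partial_t\log\gamma_t=2\re\bigl(z^\dagger\mathsf Az-\tr\mathsf A\bigr)=2\sum_i\re\tr\bigl(A_i(\overline{Z_i}Z_i^T-k_iI)\bigr),
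\]
which gives the stated first derivative.

Also at $t=0$, we have $|\partial_t\log\gamma_t|\le2\|A\|(N+\|z\|^2)$ and $|\partial_t^2\log\gamma_t|\le4\|A\|^2\|z\|^2$. Hence $|\partial_t^2\gamma_t|\le8\|A\|^2(N+\|z\|^2)^2\gamma_0$. The function $\partial_t^2\gamma_t$ integrates to zero, so we may subtract $\log S(f)$ from $\log|f|$. Lemma~\ref{lem:gauss}(3) and Cauchy--Schwarz then bound the second derivative at $0$ by $O(mN^3)\|A\|^2$. This bound does not depend on $f$. Applied to $e^{tA}\cdot f$, it holds for all $t$, and Taylor's theorem finishes the proof.
\end{proof}

For a tuple $k$ of unitaries we have $M(k\cdot f)=M(f)$. By Lemma~\ref{lem:smooth}, it follows that $\sigma(k\cdot f)=k\sigma(f)k^\dagger$. The following convexity is classical; we include the proof.

\begin{lemma}[Convexity]\label{lem:convex}
For every tuple $H$ of Hermitian matrices, $M(e^H\cdot f)\ge M(f)+\sum_im_i\tr(H_i\sigma_i(f))$.
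\end{lemma}

\begin{proof}
For fixed $z$, the function $\zeta\mapsto(e^{\zeta H}\cdot f)(z)$ is entire, so the logarithm of its modulus satisfies the sub-mean value inequality. Averaging over $z$ shows that $\zeta\mapsto M(e^{\zeta H}\cdot f)$ satisfies it too. By unitary invariance this function depends only on $\re\zeta$, and it is smooth. A subharmonic function of $\re\zeta$ alone is convex, so it lies above its tangent at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
After acting by unitaries, we may assume that $\sigma(f)=q$ lies in $\cC$. We first show that
\begin{equation}\label{eq:bounded}
\log\|b\cdot f\|-\log\chi_q(b)\ge M(f)\qquad\text{for all }b\in B.
\end{equation}
Write $b=ke^H$ with $k$ unitary and $H$ Hermitian. Consider one factor and drop its index $i$. We have $e^{-2H}=b^{-1}(b^{-1})^\dagger$, and $b^{-1}$ is lower triangular. So the leading $r\times r$ block of $e^{-2H}$ has determinant $\prod_{j\le r}b_{jj}^{-2}$. If $v_1,\dots,v_r$ is an orthonormal eigenbasis of this block, Jensen's inequality gives
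\[
-2\sum_{j\le r}\log b_{jj}=\sum_{j\le r}\log\bigl(v_j^\dagger e^{-2H}v_j\bigr)\ge-2\sum_{j\le r}v_j^\dagger Hv_j=-2\sum_{j\le r}H_{jj}.
\]
Thus the partial sums of $H_{jj}-\log b_{jj}$ are nonnegative, and the full sum is zero. Since $q$ is nonincreasing, summation by parts gives $\sum_jq_jH_{jj}\ge\sum_jq_j\log b_{jj}$. Combining all factors with Lemmas~\ref{lem:gauss}(2) and~\ref{lem:convex}, we get
\[
\log\|b\cdot f\|\ge M(e^H\cdot f)\ge M(f)+\sum_im_i\tr(H_iq_i)\ge M(f)+\log\chi_q(b).
\]
This is \eqref{eq:bounded}.

Give $B$ a right-invariant Riemannian metric, which is complete. The left side of \eqref{eq:bounded} is smooth and bounded below. By Ekeland's principle~\cite{Eke74}, it has points where its gradient is arbitrarily small. By \eqref{eq:rho}, its derivative along $e^{tU}b$ at $t=0$ is
\[
\sum_im_i\re\tr\bigl(U_i(\rho_i(b\cdot f)-q_i)\bigr).
\]
Every Hermitian matrix is the Hermitian part of a lower triangular matrix with real diagonal. So $\rho(b\cdot f)$ comes arbitrarily close to $q$. As $\Delta(\cX)$ is closed, $q\in\Delta(\cX)$.
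\end{proof}

\subsection{Capacity bound from highest weight vectors}

\begin{proposition}\label{prp:capacity}
There is $\Gamma=\poly(L)$ such that the following holds for each rational $p\in\Delta(\cX)$. With probability at least $0.99$ over $\omega$, we have $f_\omega\ne0$ and
\[
M(b\cdot f_\omega)-\log\chi_p(b)\ge M(f_\omega)-\Gamma\qquad\text{for all }b\in B.
\]
\end{proposition}

\begin{proof}
Take $\ell$ and $\lambda_i=\ell m_ip_i$ from Theorem~\ref{thm:git}(2). We recall the highest weight vectors, as in~\cite{BFG18}. Let $\lambda$ be a partition of $e$ with at most $n$ parts. Split the factors of $(\C^n)^{\ot e}$ into groups whose sizes are the column lengths of $\lambda$. To each group of size $r$, apply the determinant of the first $r$ coordinates, and multiply the results. This defines a linear form with coefficients in $\{0,\pm1\}$. A lower triangular matrix $b$ rescales it by $\prod_jb_{jj}^{\lambda_j}$. By Schur--Weyl duality, these forms and their $\GL(n)$-translates span the dual of the $\lambda$-isotypic subspace.

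Now take one such form for each $i\in[d]$, and a coordinate function on the tensor factors on which $G$ does not act. Evaluating their product on $\hat f^{\ot\ell}$ gives an integer polynomial $P(f)$ of degree $\ell$. Since $\cX$ is $G$-stable, some such $P$ does not vanish identically on $\cX$. The tensor $\hat f$ has at most $N^m$ entries and norm at most $m^{m/2}\|f\|$. Therefore
\[
P(b\cdot f)=\chi_p(b)^\ell P(f),\qquad |P(f)|\le\bigl((Nm)^{m/2}\|f\|\bigr)^\ell .
\]
Define
\[
D(\omega)=\log\|f_\omega\|+\frac m2\log(Nm)-\frac1\ell\log|P(f_\omega)|\ \ge0 .
\]
Applying the bound on $|P|$ to $b\cdot f_\omega$ gives, for all $b\in B$,
\begin{equation}\label{eq:hwv}
\log\|b\cdot f_\omega\|-\log\chi_p(b)\ge\log\|f_\omega\|-D(\omega).
\end{equation}

The $f_\omega$ are dense in $\cX$, so $P(f_\omega)$ is a nonzero integer polynomial in $\omega$ of degree at most $L\ell$. In particular $f_\omega\ne0$ almost surely. Lemma~\ref{lem:integer} gives $\E\frac1\ell\log|P(f_\omega)|\ge-L/2$, whatever the value of $\ell$. Moreover $\E\log\|f_\omega\|\le\frac12\log\E\|f_\omega\|^2\le\poly(L)$. Hence $\E D\le\poly(L)$, and Markov's inequality gives $D(\omega)\le\poly(L)$ with probability $0.99$. Lemma~\ref{lem:gauss}(2) converts \eqref{eq:hwv} into the claim.
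\end{proof}

\subsection{Analysis of the algorithm}

\begin{lemma}[One step]\label{lem:step}
There is an integer $\Lambda=O(mN^3)$ with the following property. Let $0\ne f\in V$, let $p$ be a tuple of probability vectors, and let $Y$ be a tuple of Hermitian matrices with $\|Y\|\le1$. Define $U$ as in Algorithm~\ref{alg}. For $0<\eta\le1/4$, the element $c=I-\eta U$ lies in $B$, and
\[
M(c\cdot f)-\log\chi_p(c)\le M(f)-\eta\langle Y,\sigma(f)-p\rangle+\Lambda\eta^2 .
\]
\end{lemma}

\begin{proof}
We have $\|U\|\le2$. The power series for the logarithm gives $c=e^A$, where $A$ is lower triangular with real diagonal and $\|A+\eta U\|\le4\eta^2$. Then $\log\chi_p(c)=\sum_im_i\re\tr(A_ip_i)$. By Lemma~\ref{lem:smooth}, the left side of the claim is at most
\[
M(f)+\sum_im_i\re\tr\bigl(A_i(\sigma_i(f)-p_i)\bigr)+O(mN^3)\eta^2 .
\]
Since $\|\sigma(f)-p\|\le2\sqrt d$, replacing $A$ by $-\eta U$ costs $O(m\sqrt d)\eta^2$. After this replacement the sum equals $-\eta\langle Y,\sigma(f)-p\rangle$.
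\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $p\in\Delta(\cX)$ with $\varphi(p)\le\min_{\Delta(\cX)}\varphi+\eps/8$. Assume the event of Proposition~\ref{prp:capacity}. In a given iteration, write $\sigma=\sigma(b\cdot f_\omega)$. By Chebyshev's inequality and a union bound, $K=O(m^2N^3T/\delta^2)$ samples ensure that, with probability $0.99$, every average is within $\delta/2$ of $\sigma$. We reserve another $\delta/2$ for rounding, and so assume $\|\tilde\sigma-\sigma\|\le\delta$ in all iterations.

\emph{Feasibility.} If $x$ is recorded, then $\|x-\sigma\|\le\eps/4+\delta\le\eps$. The Hoffman--Wielandt inequality gives $\|x-\spec\sigma\|\le\eps$. By Theorem~\ref{thm:duality}, $x$ is within $\eps$ of $\Delta(\cX)$.

\emph{Optimality.} Since $0\in\cC$, we have $\|R\|\le\|\tilde\sigma\|\le2d$. So $\|Y\|\le1$ in both branches. Call an iteration \emph{successful} if it records a point $x$ with $\varphi(x)\le\varphi(p)+\eps/2$. We claim that $\langle Y,\tilde\sigma-p\rangle\ge2\delta$ in every other iteration.

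Suppose that $\|R\|>\eps/4$. As $x$ is the projection of $\tilde\sigma$ onto $\cC$ and $p\in\cC$, we have $\langle R,x-p\rangle\ge0$. Hence
\[
\langle Y,\tilde\sigma-p\rangle\ge\frac{\|R\|^2}{2d}\ge\frac{\eps^2}{32d}=2\delta .
\]
Otherwise $\varphi(x)>\varphi(p)+\eps/2$, and \eqref{eq:admissible} gives
\[
\langle Y,\tilde\sigma-p\rangle=\langle s,x-p\rangle+\langle s,R\rangle\ge\frac\eps2-\delta-\frac\eps4\ge2\delta .
\]
This proves the claim.

In an unsuccessful iteration we therefore have $\langle Y,\sigma-p\rangle\ge\delta$. By Lemma~\ref{lem:step}, the potential $\Phi$ drops by at least $\eta\delta-\Lambda\eta^2=\delta^2/(4\Lambda)$. It can drop by at most $\Gamma$ in total, so one of the $T$ iterations is successful. The output then satisfies
\[
\varphi(x)\le\varphi(p)+\eps/2+2\delta\le\min_{\Delta(\cX)}\varphi+\eps .
\]

\emph{Bit complexity.} In this paragraph, $\poly$ means $\poly(L,1/\eps)$. We regard $\omega$ and all samples as exact Gaussians, of which the machine generates only the first $\beta$ bits. The preceding analysis applies to the exact variables, provided each average is computed within $\delta/2$. We show that $\beta=\poly$ suffices.

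Round $\tilde\sigma$ to a Hermitian tuple on a fixed grid of mesh $\delta/\poly(L)$. The point $x$ is the isotonic regression of the diagonal of $\tilde\sigma$, which is computed exactly by averaging adjacent entries. So $x$, $Y$ and $U$ have $\poly$ bits, independently of the iteration. The product $b$ is stored exactly with $\poly$ bits. The operator norms of $b$ and $b^{-1}$ are at most $2^T$.

Each of the following holds with probability at least $0.99$.
\begin{enumerate}
\item All Gaussian coordinates drawn have absolute value at most $\poly$.
\item Some coefficient of $f_\omega$ has absolute value at least $2^{-\poly}$, by Lemma~\ref{lem:integer}. By Lemma~\ref{lem:gauss}(1), this implies $S(b\cdot f_\omega)\ge2^{-Tm}S(f_\omega)\ge2^{-\poly}$ throughout.
\item All $2KT$ sampled values satisfy $|(b\cdot f_\omega)(z)|\ge2^{-\poly}S(b\cdot f_\omega)$, by Lemma~\ref{lem:gauss}(4).
\end{enumerate}
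None of these bounds depends on $\beta$. In the region given by the first event, $(b\cdot f_\omega)(z)$ is $2^{\poly}$-Lipschitz in $(\omega,z)$. So for $\beta=\poly$, one black-box call at the rounded point gives $\log|(b\cdot f_\omega)(z)|$ to the required accuracy. Gaussians can be generated to $\beta$ bits from fair coins in polynomial time, with negligible failure probability. The total failure probability is below $1/10$.
\end{proof}

\section{Quantifying instability}\label{sec:ins}

We now specialize to tensors $X\in\C^{n_1}\ot\dots\ot\C^{n_d}$, viewed as multilinear forms. Following~\cite{BGOWW}, the \emph{instability} of $X\neq0$ is the maximum of
\[
\frac{\min\bigl\{\sum_ia_{i,j_i} : (g\cdot X)_{j_1,\dots,j_d}\ne0\bigr\}}{\bigl(\sum_{i,j}a_{i,j}^2\bigr)^{1/2}}
\]
over $g\in G$ and nonzero integer weights $a$ with $\sum_ja_{i,j}=0$ for all $i$. By the Hilbert--Mumford criterion, it is positive exactly on the null cone. It is at most $\dist(u,\Delta(X))$~\cite{NM84,BGOWW}. Applying Theorem~\ref{thm:main} to $\varphi(x)=\|x-u\|$ gives the following.

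\begin{corollary}\label{cor:ins}
Let $X\ne0$ be a black-box tensor with $b$-bit integer entries. In randomized time $\poly(n_1+\dots+n_d,\,b,\,1/\eps)$ one can estimate $\dist(u,\Delta(X))$ within $\eps$. In particular, one can distinguish semistable tensors from tensors with $\ins(X)\ge\eps$.
\end{corollary}

To prove the matching kind of lower bound, we hide two diagonal entries next to a random triangular matrix. A pigeonhole argument, as in Siegel's lemma, shows that short queries cannot isolate them.

\begin{proof}[Proof of Theorem~\ref{thm:precision}]
Index the standard basis of $(\C^2)^{\ot k}$ by the integers $0\le x<2^k$, written in binary. Let the $c_{xy}$, for $x<y$, be independent integers with $\Pr[c_{xy}=t]$ proportional to $e^{-|t|/R}$, where $R=2^{k+8}$. Let $w$ be a uniformly random index and $\bar w$ its bitwise complement. Put
\[
X=\sum_{x<y}c_{xy}\,e_x\ot e_y,\qquad X'=X+e_w\ot e_w+e_{\bar w}\ot e_{\bar w}.
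\]
With probability at least $0.99$, $X$ is nonzero and all $|c_{xy}|\le(2k+10)R$, so the entries have $O(k)$ bits.

\emph{The two cases.} Give weights $(2^j,-2^j)$ to the factor holding bit $j$ of $x$, and $(-2^j,2^j)$ to the factor holding bit $j$ of $y$. Then $e_x\ot e_y$ has weight $2(y-x)$, and the squares of the weights sum to less than $\frac43 4^k$. Hence $\ins(X)\ge2^{-k}$. The same one-parameter subgroup takes $X'$ in the limit to $e_w\ot e_w+e_{\bar w}\ot e_{\bar w}$. All marginals of this limit equal $I/2$, so $X'$ is semistable.

\emph{Transcripts.} Fix the coins of the algorithm, and suppose its queries have total length at most $Q$. By multilinearity we may clear denominators and assume that queries have coordinates in $\Z[\mathrm i]$. Consider a transcript $\tau$, whose $j$th query has length $L_j\ge2k$. The value of $e_x\ot e_y$ at this query has the form $\alpha_x(j)\beta_y(j)$, with Gaussian integers $|\alpha_x(j)|\le2^{L_j}$.

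Call $x$ \emph{new} if the vector $\alpha_x$ is not a combination of the vectors $\alpha_{x'}$, $x'<x$, with coefficients in $\{0,\pm1\}$. The subset sums of the new vectors are distinct. Indeed, if two were equal, the largest index in the symmetric difference would not be new. The $j$th coordinate of a subset sum takes at most $2^{2(k+L_j+2)}$ values. So the number of new indices is at most
\[
\sum_j2(k+L_j+2)\le5Q .
\]

With probability at least $1-10Q/2^k$, neither $w$ nor $\bar w$ is new. In that case there is an integer tensor $E$, supported on $\{x<y\}$, with $\|E\|_1\le2^{k+1}$, that agrees with $e_w\ot e_w+e_{\bar w}\ot e_{\bar w}$ on all queries of $\tau$. Then $X'$ produces $\tau$ if and only if $X+E$ does. Shifting the coefficients by $E$ changes each probability by a factor of at most $e^{\|E\|_1/R}\le e^{1/128}$. Therefore, for every $\tau$,
\[
\Pr[X'\text{ produces }\tau]\ge\bigl(1-10Q/2^k\bigr)\,e^{-1/128}\,\Pr[X\text{ produces }\tau].
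\]
The two distributions of transcripts thus have total variation distance at most $10Q/2^k+1/128$. A correct algorithm needs distance at least $0.31$, which forces $Q\ge2^k/40$.
\end{proof}

\section{Slice rank and the null cone}\label{sec:slice}

The \emph{slice rank} of a multilinear form $X(z_1,\dots,z_d)$ is the least number of terms in a decomposition $X=\sum_t\ell_t(z_{i_t})Y_t$. Here $\ell_t$ is linear and $Y_t$ is multilinear in the remaining variables. A tensor of side length $n$ and slice rank less than $n$ lies in the null cone~\cite{BCC17}.

Over $\C$, two relatives of slice rank are given by optimization over $\Delta(X)$. Derksen's $G$-stable rank~\cite{Der22} satisfies
\[
\frac1{\operatorname{rk}^G(X)}=\min_{p\in\Delta(X)}\max_ip_{i,1},\qquad \frac2d\sr(X)\le\operatorname{rk}^G(X)\le\sr(X).
\]
With $H$ denoting entropy in nats, Christandl, Vrana and Zuiddam~\cite{CVZ23} showed that
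\[
\lim_{k\to\infty}\sr(X^{\ot k})^{1/k}=\max_{p\in\Delta(X)}\min_ie^{H(p_i)} .
\]

\begin{corollary}\label{cor:slice}
Let $0\ne X\in(\Z^n)^{\ot d}$ be a black-box tensor with $b$-bit entries. In randomized time $\poly(n,d,b,1/\eps)$ one can approximate its $G$-stable rank and its asymptotic slice rank within a factor $1+\eps$, and its slice rank within a factor $(1+\eps)d/2$.
\end{corollary}

\begin{proof}
The function $\max_ix_{i,1}$ is admissible and is at least $1/n$ on $\Delta(X)$. So Theorem~\ref{thm:main} with accuracy $O(\eps/n)$ gives the claims on $G$-stable rank and slice rank.

For the asymptotic slice rank, let $\psi(t)=t\log t$ on $[\tau,1]$, extended to $\R$ by its tangent lines at the endpoints. On $[0,1]$ it is within $\tau$ of $t\log t$. The convex function $\max_i\sum_j\psi(x_{i,j})$ is therefore within $n\tau$ of $-\min_iH(x_i)$ on $\Delta(X)$. It becomes admissible after division by $O(\sqrt n\log(1/\tau))$. Take $\tau=\eps/(10n)$ and apply Theorem~\ref{thm:main}.
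\end{proof}

In particular, over $\Q$ the problem of Theorem~\ref{thm:char} takes time $\poly(n,d,b)$. The lower bound over finite fields rests on the following lemma.

\begin{lemma}\label{lem:avoid}
Let $\F$ be finite and let $A\subseteq(\F^n)^{\ot d}$ be a subspace. For each $i\in[d]$, let $W_i\subseteq\F^n$ be the common kernel of $r$ linear forms, all chosen uniformly and independently. Then
\[
\Pr\bigl[A\cap(W_1\ot\dots\ot W_d)\ne0\bigr]\le\Bigl(\frac2{r+1}\Bigr)^d\dim A .
\]
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=0$ is trivial. Let $\ell_1,\dots,\ell_r$ be the forms defining $W_1$, and draw one more form $\ell_{r+1}$. Let $A_j$ be the subspace of $A$ annihilated by $\ell_1\ot\mathrm{id},\dots,\ell_j\ot\mathrm{id}$.

The difference $\dim A_j-\dim A_{j+1}$ is the rank of $\ell\ot\mathrm{id}$ on $A_j$, for a fresh random form $\ell$. The spaces $A_j$ decrease, so the expectation of this difference is nonincreasing in $j$. The differences for $j=0,\dots,r$ sum to at most $\dim A$. Hence the subspace $A'=(\ell_{r+1}\ot\mathrm{id})A_r$ of $(\F^n)^{\ot(d-1)}$ satisfies
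\[
\E\dim A'\le\frac{\dim A}{r+1}.
\]

Suppose that $A\cap(W_1\ot\dots\ot W_d)$ contains some $v\ne0$. With probability at least $1/2$ over $\ell_{r+1}$, the vector $(\ell_{r+1}\ot\mathrm{id})v$ is nonzero. It lies in $A'\cap(W_2\ot\dots\ot W_d)$. The space $A'$ is independent of $W_2,\dots,W_d$. By induction, the probability in question is at most $2\,(2/(r+1))^{d-1}\,\E\dim A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $r=\lfloor n/2d\rfloor$ and choose $W_1,\dots,W_d$ as in Lemma~\ref{lem:avoid}. Let $X$ be uniform among the multilinear forms that vanish on $W_1\times\dots\times W_d$. Such a form is a combination of the $dr$ chosen linear forms, so $\sr(X)\le n/2$. Let $X'$ be uniform among all multilinear forms.

\emph{$X'$ is almost always semistable.} Finite fields are perfect, so Kempf's theorem~\cite[Corollary~4.3]{Kem78} applies. If $X'$ is in the null cone, there are $g\in\GL_n(\F)^d$ and weights $a$ with $\sum_ja_{i,j}=0$ such that $g\cdot X'$ is supported on
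\[
S_a=\Bigl\{j\in[n]^d:\sum_ia_{i,j_i}>0\Bigr\}.
\]
Partition $[n]^d$ into the $n^{d-1}$ cyclic shifts of the main diagonal. The weights on each sum to zero, so $S_a$ misses at least $n^{d-1}$ points. The sets $S_a$ are cut out by halfspaces through the origin of $\R^{dn}$. By the Sauer--Shelah lemma, there are at most $(n^d+1)^{dn}\le2^{d^2n^2}$ of them. So $X'$ is in the null cone with probability at most
\[
2^{d^2n^2}\,|\F|^{dn^2-n^{d-1}}\le2^{-n^2},
\]
where we used $d\ge4$ and $n\ge8d$.

\emph{Transcripts.} Fix the coins of an algorithm that makes $q$ linear queries. The queries of a transcript $\tau$ span a subspace $A\subseteq(\F^n)^{\ot d}$ of dimension at most $q$. If $A\cap(W_1\ot\dots\ot W_d)=0$, then the restriction of $X$ to $A$ is uniform, just like that of $X'$. Since $r+1\ge n/2d$, Lemma~\ref{lem:avoid} gives
\[
\Pr[X\text{ produces }\tau]\ge\bigl(1-q(4d/n)^d\bigr)\Pr[X'\text{ produces }\tau].
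\]
The total variation distance is thus at most $q(4d/n)^d$. A correct algorithm needs distance at least $1/3-2^{-n^2}\ge1/4$. This proves the first statement.

\emph{Algebraic algorithms over $\C$.} For fixed $n$ and $d$, such an algorithm is a finite computation tree with finitely many complex constants. Consider the statement that, for some values of these constants, the tree is correct with probability $2/3$ on every input satisfying the promise. This is a first-order sentence in the language of rings. Indeed, low slice rank is an existential condition. By the Hilbert--Mumford criterion, so is membership in the null cone, with the same finite list of sets $S_a$ in every characteristic.

A first-order sentence that holds over $\C$ holds over $\overline{\F}_p$ for all large primes $p$. There the constants lie in some finite field $\F$. Restricting to inputs over $\F$ gives an algorithm to which the first statement applies.
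\end{proof}

\section{Conclusion and open problems}\label{sec:open}

For black-box inputs, the complexity of the approximate null-cone problem is now determined up to a polynomial. In characteristic zero it is polynomial in the number of variables, the degree, the bit size and $1/\eps$, and the dependence on $1/\eps$ is necessary. Over finite fields it is exponential in the order of the tensor. We close with three questions.

\begin{enumerate}
\item What is the complexity of the exact null-cone problem for tensors given by their entries, or by circuits? By Theorem~\ref{thm:precision}, an efficient algorithm for circuits would have to do more than evaluate them.
\item Over a finite field, can one distinguish a random $n\times n\times n$ tensor from a random one of slice rank $n/2$ in polynomial time, given all entries? Related planted problems are conjectured to be exponentially hard~\cite{LQTZ26}. A hardness result would carry the separation of Theorem~\ref{thm:char} over to explicit inputs.
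\item What is the optimal exponent of $1/\eps$ in Theorem~\ref{thm:main}? We have made no attempt to optimize it.
\end{enumerate}

\appendix
\section{Polynomials in Gaussian variables}\label{app}

Estimates of this kind are standard, and we prove the forms we need. A standard Gaussian $\xi\in\C$ has density at most $1/\pi$. So for every $r\in\C$ and $t>0$,
\begin{equation}\label{eq:smallball}
\Pr[\,|\xi-r|<t\,]\le t^2 .
\end{equation}
It follows that $\nu=\max(0,-\log|\xi-r|)$ satisfies $\Pr[\nu>s]\le e^{-2s}$. Hence $\E\nu\le1/2$ and $\E\nu^4\le3/2$.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
All quantities are unitarily invariant, so we may assume $|h(e_1)|=S$, where $S=S(h)$. Then the coefficient of $z_1^m$ has modulus $S$, which gives $\|h\|^2\ge m!S^2$. Also $|h(z)|\le S\|z\|^m$, and
\[
\E\|z\|^{2m}=N(N+1)\cdots(N+m-1)=m!\binom{N+m-1}{m}\le(N+m)^m .
\]
This proves (1).

Condition on $z_2,\dots,z_N$. Then $|h(z)|=S\prod_{j=1}^m|z_1-r_j|$ for some $r_j\in\C$. Part (4) follows from \eqref{eq:smallball} and a union bound. The bound $\E\nu\le1/2$ gives $M(h)\ge\log S-m/2$. Together with $\|h\|^2\le(N+m)^mS^2$, this is the lower bound in (2). The upper bound is Jensen's inequality.

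For (3), Minkowski's inequality shows that the negative part of $\log|h(z)|-\log S$ has $L^4$ norm at most $2m$. The positive part is at most $m\|z\|$, which has $L^4$ norm $m(N(N+1))^{1/4}\le2m\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integer}]
We use induction on the number of variables. Both claims hold for a nonzero integer constant. In general, let $e$ be the degree of $P$ in $\omega_1$. Its leading coefficient $c$ is a nonzero integer polynomial of degree at most $D-e$ in the other variables. For almost all values of those variables, $P=c\prod_{j=1}^e(\omega_1-r_j)$.

Each linear factor has expected logarithmic modulus at least $-1/2$. By \eqref{eq:smallball}, it has modulus less than $t$ with probability at most $t^2$. Combining this with the induction hypothesis for $c$ proves both claims.
\end{proof}

\end{document}
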